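# Base points, meridional disks and annular Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a link in the solid torus has annular and ordinary Khovanov homology of the same dimension, then some meridional disk meets each component at most once. For knots and $\mathbb Z/2$ coefficients, equality holds exactly when the wrapping number is at most one. The proof compares the base point operators with the $\mathfrak{sl}_2$ action and then uses annular instanton homology.

## 1. Introduction

The base point operators on Khovanov homology often supply the geometric information that a rank inequality loses. They are used in this way by Hedden and Ni [HN], by Baldwin, Levine and Sarkar [BLS], and in Xie's bound for instanton knot homology [X1]. Here we use them to study the case of equality in the spectral sequence from annular to ordinary Khovanov homology.

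Let $L=K_1\cup\dots\cup K_m$ be an oriented link in a standard solid torus in $S^3$, and let $\mathbb F$ be a field. The annular Khovanov homology $AKh(L;\mathbb F)=\bigoplus_k AKh^k(L;\mathbb F)$ is the first page of a spectral sequence converging to $Kh(L;\mathbb F)$ [APS, Ro]. Its differential $d_r$ lowers the annular degree $k$ by $2r$. The *wrapping number* $\operatorname{wrap}(L)$ is the least number of points in which a meridional disk meets $L$.

**Theorem 1.1.** *If $\dim AKh(L;\mathbb F)=\dim Kh(L;\mathbb F)$, then there is a meridional disk meeting each component of $L$ in at most one point. For a knot $K$,*
$$\dim AKh(K;\mathbb Z/2)=\dim Kh(K;\mathbb Z/2)\iff \operatorname{wrap}(K)\le 1 .$$

Nothing is assumed about the type of $L$ in $S^3$ or about the size of its Khovanov homology.

**Example 1.2.** For the closure of the trivial $m$-braid, both dimensions are $2^m$. For the closure of the 2-braid $\sigma_1$ they are $4$ and $2$. For the closure of $\sigma_1^2$ they are $6$ and $4$, so the first assertion has no converse for links.

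Theorem 1.1 is a relative analogue of the detection theorems for the trivial braid [BG], for annular unlinks [X2], and for links of minimal Khovanov rank [XZ2]. The corresponding question in Floer theory concerns Floer minimal knots [LXZ].

There is also a quantitative version. A *meridional surface* is a connected oriented surface $S$, properly embedded in the solid torus, whose boundary is a meridian. Put
$$\theta(L)=\min_S\,\bigl(2g(S)+|S\cap L|\bigr).$$

**Theorem 1.3.** *Let $c$ be the number of components of $L$ with nonzero winding number. With rational coefficients,*
$$\dim Kh(L)\le\sum_{k=-c}^{c+1}\dim AKh^k(L),\qquad \dim AKh(L)-\dim Kh(L)\ge\theta(L)-c .$$
*If $K$ is a knot with $\operatorname{wrap}(K)\ge2$, then $d_1\ne0$ or $d_2\neq0$. If moreover its winding number is zero, then $d_1\ne0$.*

The last result locates the first differential.

**Theorem 1.4.** *Suppose a meridional disk meets $L$ transversely in $n$ points, two of which lie on the same component. Over any field,*
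$$\operatorname{rank}\bigl(d_1:AKh^n\to AKh^{n-2}\bigr)+\operatorname{rank}\bigl(d_1:AKh^{2-n}\to AKh^{-n}\bigr)\ \ge\ \dim AKh^n(L).$$
*Over $\mathbb Q$ we also have $\dim AKh(L)-\dim Kh(L)\ge n\dim AKh^n(L)$.*

Both inequalities are sharp for the closure of $\sigma_1$.

Several ingredients are due to others. The $\mathfrak{sl}_2$ action is that of Grigsby, Licata and Wehrli [GLW]. Alternating sums of dots appear as central elements in work of Hogancamp, Rose and Wedrich [HRW]. The proof of Theorem 1.4 adapts an idea from Wang's theorem on the next-to-top term of knot Floer homology [W]: an isomorphism between extremal groups is factored so that one factor is null-homotopic. For closed braids, the nonvanishing of $d_1$ also follows from the right-veering arguments of [BG, HS].

These results fall short of the main open problems nearby.

- Theorem 1.4 has content only when $AKh^n(L)\neq0$. This holds if $n=\theta(L)$. The categorified wrapping number conjecture predicts it for $n=\operatorname{wrap}(L)$, and we do not prove that conjecture. Its Kauffman bracket version is false [Re].
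- For a knot of wrapping number one, $d_1$ is the connecting map between two copies of reduced Khovanov homology. Whether it is nonzero over $\mathbb Q$ for every nontrivial knot is a question of Kotelskiy, Watson and Zibrowius [KWZ, Question 9.4]. Our method does not answer it.
- We do not extend to links Cheng's solution of Shumakovitch's torsion conjecture for knots [C].

## 2. Annular Khovanov homology

In this section we fix notation and recall the input from gauge theory.

Let $D$ be a diagram of $L$ in a planar annulus, and let $(C,\partial)$ be its Khovanov complex over $\mathbb F$. A generator is a resolution of $D$ with a sign on each circle. We write $v_\pm$ for the labels on essential circles and $u_\pm$ for those on trivial circles. The annular degree is the number of labels $v_+$ minus the number of labels $v_-$. Let $C^k$ be the part of degree $k$, and put $F_j=\bigoplus_{k\le j}C^k$.

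Every merge or split map is a sum of terms of degrees $0$ and $-2$. Accordingly $\partial=\partial_0+\partial_1$, and $AKh(L)=H(C,\partial_0)$. The filtration $F$ gives the spectral sequence of the introduction, and $d_1$ is induced by $\partial_1$. The nonzero terms of $\partial_0$ involving essential circles are
$$v_\pm\otimes u_+\mapsto v_\pm,\qquad v_\pm\mapsto v_\pm\otimes u_-,\qquad v_\pm\otimes v_\mp\mapsto u_-,\qquad u_+\mapsto v_+\otimes v_-+v_-\otimes v_+ .$$
Hence the involution $\Theta$ that exchanges $v_+$ and $v_-$ on every essential circle commutes with $\partial_0$.

**Theorem 2.1** (Xie; Xie–Zhang). *$AKh^{\theta(L)}(L;\mathbb F)\ne0$ for every field $\mathbb F$.*

Indeed, Xie [X2] constructs a spectral sequence from the complex annular Khovanov homology of a link to the annular instanton homology of its mirror, preserving the annular degree. Xie and Zhang [XZ1] prove that the top nonzero degree of annular instanton homology is $\theta$. This gives the statement over $\mathbb C$, and the universal coefficient theorem gives it over every field.

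For a point $p$ of $D$ away from the crossings, let $X_p$ be the base point operator. It acts on the circle through $p$ by sending the label $+$ to $-$ and the label $-$ to zero. These operators are commuting filtered chain maps with $X_p^2=0$.

Fix a checkerboard coloring of $D$. Set $x_p=X_p$ if the region to the left of $D$ at $p$ is black, and $x_p=-X_p$ otherwise.

**Lemma 2.2** (cf. [HN, BLS]). *If $p$ and $q$ lie on the same component, then $x_p-x_q=\partial H+H\partial$ for a map $H$ with $H(F_j)\subset F_j$ for all $j$.*

*Proof.* It suffices to treat points separated by a single passage through a crossing. The color on the left changes there, so $x_p-x_q=\pm(X_p+X_q)$.

Take the edges of the cube belonging to this crossing, reverse their saddles, keep their signs, and add the resulting maps. This sum is filtered and anticommutes with the part of $\partial$ belonging to any other crossing. In both resolutions, $p$ and $q$ lie on different arcs near the crossing. The composite of the saddle and its reverse, in either order, is therefore $X_p+X_q$. Up to sign, this sum is the required $H$. ∎

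## 3. Base points along a seam

A *seam* is an arc joining the two boundary circles of the annulus and meeting $D$ transversely away from the crossings. A meridional disk meeting $L$ in $n$ points gives, after isotopy, a diagram with a seam meeting it in $n$ points.

Fix a seam, and number its intersection points $p_1,\dots,p_n$ from the inside out. Put $Y_a=(-1)^aX_{p_a}$, and define chain maps $f_r$ of $(C,\partial)$ by
$$\sum_{r\ge0}s^rf_r=\prod_{a=1}^n(1+sY_a).\tag{3.1}$$
We will evaluate this product in two ways: on the circles of a resolution, and on the components of the link.

Let $\tau_a=+1$ if $D$ crosses the seam counterclockwise at $p_a$, and $\tau_a=-1$ otherwise. Colors alternate along the seam. Thus, for one of the two checkerboard colorings, which we now fix,
$$Y_a=\tau_a\,x_{p_a}\quad\text{for all }a.\tag{3.2}$$

**Lemma 3.1.** *On each resolution, the product (3.1) equals $\prod_Z(1+s\,\epsilon_ZX_Z)$, where $Z$ runs over the essential circles, $X_Z$ is the base point operator on $Z$, and $\epsilon_Z=\pm1$. In particular, $f_r$ is homogeneous of annular degree $-2r$ and commutes with both $\partial_0$ and $\partial_1$.*

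*Proof.* Since $X_Z^2=0$, the factors belonging to any circle $Z$ multiply to $1+s\,\epsilon_ZX_Z$, where $\epsilon_Z=\sum_{p_a\in Z}(-1)^a$.

Orient the circles of the resolution so that black lies on their left. By the computation giving (3.2), they cross the seam at $p_a$ with sign $(-1)^a$. Thus $\epsilon_Z$ is the winding number of $Z$. This is $0$ for a trivial circle and $\pm1$ for an essential one. The last assertion follows by separating $\partial f_r=f_r\partial$ into homogeneous parts. ∎

Put $e_r=\Theta f_r\Theta$, which also commutes with $\partial_0$. Rescale $v_-$ by $\epsilon_Z$ on each essential circle $Z$. Then Lemma 3.1 identifies $e_r$ and $f_r$ with the divided powers of the standard generators of $\mathfrak{sl}_2$, acting on a tensor power of the two-dimensional representation. The weight is the annular degree.

Consequently these operators act on $AKh(L)$. Over $\mathbb Q$ they make it an $\mathfrak{sl}_2$-module with lowering operator $f=f_1$, and $f^r=r!\,f_r$.

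**Lemma 3.2.** *Let $t$ be the largest integer with $AKh^t(L;\mathbb F)\neq0$. Then $f_t:AKh^t\to AKh^{-t}$ is injective.*

*Proof.* The commutation rule for divided powers holds over $\mathbb Z$. In weight $t$ it gives
$$e_tf_t=\sum_{i=0}^t\binom ti f_{t-i}\,e_{t-i}.$$
For $r>0$, the operator $e_r$ vanishes on $AKh^t$ by maximality of $t$. So $e_tf_t$ is the identity there. ∎

Let $w_j$ be the winding number of $K_j$. Choose a point on each $K_j$, and write $x_j$ for its signed base point operator.

**Proposition 3.3.** *On $Kh(L;\mathbb F)$ we have*
$$\sum_{r\ge0}s^rf_r=\prod_{j=1}^m(1+s\,w_jx_j).$$
*In particular, $f_r$ vanishes on $Kh(L;\mathbb F)$ whenever $r$ exceeds the number of nonzero winding numbers. On the chain level,*
$$f=\sum_jw_jx_j+\partial H+H\partial\tag{3.3}$$
*for a filtered map $H$.*

*Proof.* By (3.2) and Lemma 2.2, $Y_a$ is filtered homotopic to $\tau_ax_j$ when $p_a\in K_j$. Summing over $a$ gives (3.3), since $\sum_{p_a\in K_j}\tau_a=w_j$. On homology, the factors of (3.1) belonging to $K_j$ multiply to $1+s\,w_jx_j$, because $x_j^2=0$. ∎

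## 4. Rank inequalities and meridional disks

*Proof of Theorem 1.1.* Suppose the dimensions agree, so that $E_1=E_\infty$. Let $t$ be the top annular degree, and let $c$ be the number of nonzero winding numbers.

A nonzero class in $AKh^t$ is then the leading term of a $\partial$-cycle $z\in F_t$. The cycle $f_tz$ lies in $F_{-t}$. By Lemma 3.2 its leading term is nonzero in $E_1=E_\infty$, so $f_t\neq0$ on $Kh(L)$. Proposition 3.3 now gives $t\le c$.

Let $S$ be a meridional surface realizing $\theta(L)$. It meets $K_j$ in at least $|w_j|$ points. By Theorem 2.1,
$$c\le\sum_j|w_j|\le|S\cap L|\le2g(S)+|S\cap L|\le t\le c .$$
All these inequalities are equalities. Hence $S$ is a disk, and $|S\cap K_j|=|w_j|\le1$ for every $j$.

It remains to prove the converse for a knot over $\mathbb Z/2$. If $\operatorname{wrap}(K)=0$, there is a diagram with no essential circles in any resolution, and $\partial=\partial_0$.

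If $\operatorname{wrap}(K)=1$, use a seam with $n=1$. The only essential circle in each resolution is the one through $p_1$. Both $(C^{1},\partial_0)$ and $(C^{-1},\partial_0)$ are then copies of the reduced Khovanov complex. Shumakovitch's splitting theorem [S] gives $\dim Kh(K;\mathbb Z/2)=2\dim\widetilde{Kh}(K;\mathbb Z/2)$, as required. ∎

For the rest of this section the coefficients are rational.

*Proof of Theorem 1.3.* The operator $f$ acts on every page of the spectral sequence. Thus $E_\infty=P/B$ for $f$-invariant subspaces $B\subset P\subset AKh(L)$. By Proposition 3.3, $f^{c+1}$ vanishes on $Kh(L)$, and hence on $E_\infty$. Therefore
$$\dim Kh(L)\le\dim P/f^{c+1}P=\dim\ker\bigl(f^{c+1}|_P\bigr)\le\dim\ker\bigl(f^{c+1}|_{AKh(L)}\bigr).$$

On the irreducible representation of highest weight $l$, the kernel of $f^{c+1}$ has dimension $\min(l+1,c+1)$. This is also the number of its weights in $[-c,c+1]$, which proves the first inequality. By Theorem 2.1, some irreducible summand has $l\ge\theta(L)$. On that summand $f^{c+1}$ has rank at least $\theta(L)-c$, which proves the second.

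Now let $K$ be a knot with winding number $w$ and $\operatorname{wrap}(K)\ge2$. A surface with $2g(S)+|S\cap K|\le1$ would be a disk meeting $K$ at most once. So $\theta(K)\ge2$, and $f^2\neq0$ on $AKh(K)$.

Write (3.3) as $f=wx+\partial H+H\partial$. The chain maps $f$ and $x$ commute and $x^2=0$, so
$$f^2=(f+wx)(f-wx)=\partial G+G\partial,\qquad G=(f+wx)H,$$
with $G$ filtered. A class of degree $j$ in $E_3$ is represented by some $z\in F_j$ with $\partial z\in F_{j-6}$. Then $f^2z\equiv\partial Gz$ modulo $F_{j-6}$, and $Gz\in F_j$. Hence $f^2z$ represents zero in degree $j-4$ of $E_3$. Since $f^2$ is nonzero on $E_1$ and zero on $E_3$, one of $d_1,d_2$ is nonzero.

Finally suppose $w=0$. Write $H=H_0+H_1$, with terms of degrees $0$ and $-2$. The degree $0$ part of (3.3) says that $H_0$ anticommutes with $\partial_0$. The degree $-2$ part then gives $f=d_1H_0+H_0d_1$ on $AKh(K)$. Thus $d_1\neq0$. ∎

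The same comparison bounds the instanton knot homology by the middle annular degree.

**Corollary 4.1.** *If some component of $L$ has nonzero winding number, then*
$$\dim_{\mathbb C} KHI(L)\le2^{m-1}\bigl(\dim AKh^0(L)+\dim AKh^1(L)\bigr).$$

*Proof.* Let $N$ be the number in parentheses. It counts the irreducible summands of $AKh(L)$ and is unchanged by mirroring. Take $C$ to be the complex of the mirror of $L$.

By [X1, Theorem 1.4, Proposition 5.1 and Lemma 5.3], $2\dim KHI(L)$ is at most the dimension of the homology of the Koszul complex of $x_1,\dots,x_m$ acting on $C$. If, say, $w_1\ne0$, a linear change of generators replaces $x_1$ by $\sum_jw_jx_j$.

By (3.3), the cone of this last map is isomorphic to the cone of $f$. Filtering that cone by annular degree, with a shift of two between its copies of $C$, bounds the dimension of its homology by
$$\dim\ker\bigl(f|_{AKh}\bigr)+\dim\operatorname{coker}\bigl(f|_{AKh}\bigr)=2N.$$
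Each of the remaining $m-1$ cones at most doubles the dimension. ∎

## 5. The first differential

Choose a seam with $n$ points such that $p_a$ and $p_b$, with $a\ne b$, lie on the same component. Define chain maps
$$\Pi=\prod_{i\neq a}X_{p_i},\qquad \Phi=X_{p_a}\Pi=\pm f_n .$$
The map $\Phi$ has degree $-2n$. It changes $v_+^{\otimes n}$ to $v_-^{\otimes n}$ on each resolution with $n$ essential circles. It is therefore an isomorphism of complexes $(C^n,\partial_0)\to(C^{-n},\partial_0)$, and it vanishes in all other degrees.

**Lemma 5.1.** *We have $\Pi(F_{n-4})=0$ and $\Pi(C)\subset F_{2-n}$.*

*Proof.* Suppose $\Pi$ is nonzero on a generator. The $n-1$ points $p_i$ with $i\neq a$ must then lie on distinct circles, all labeled $+$. A circle is essential exactly when it meets the seam an odd number of times.

If $p_a$ lies on none of these circles, there are $n$ essential circles. The generator has degree at least $n-2$, and its image has degree at most $2-n$.

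Otherwise $p_a$ lies on one of them. That circle is trivial, and there are exactly $n-2$ essential circles. The generator has degree $n-2$ and its image has degree $2-n$. ∎

*Proof of Theorem 1.4.* Since $X_{p_b}\Pi=0$, Lemma 2.2 gives a filtered map $H$ with
$$\Phi=\pm(x_{p_a}-x_{p_b})\Pi=\partial H\Pi+H\Pi\partial .$$

Let $z\in C^n$ be a $\partial_0$-cycle with $d_1[z]=0$. Choose $z'\in C^{n-2}$ with $\partial_0z'=-\partial_1z$. Then $\partial(z+z')\in F_{n-4}$, so Lemma 5.1 gives
$$\Phi z=\Phi(z+z')=\partial y,\qquad y=H\Pi(z+z')\in F_{2-n}.$$
Write $y=y'+y''$ with $y'\in C^{2-n}$ and $y''\in C^{-n}$. Comparing degrees, we obtain
$$\partial_0y'=0,\qquad \Phi z=\partial_1y'+\partial_0y''.$$
Thus $[\Phi z]=d_1[y']$.

The isomorphism $\Phi$ therefore embeds the kernel of $d_1$ on $AKh^n$ into the image of $d_1$ in $AKh^{-n}$. If $r$ and $r'$ denote the two ranks in the theorem, this says $\dim AKh^n-r\le r'$, which is the first inequality.

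Now work over $\mathbb Q$. The operator $f$ commutes with $d_1$, and $f^{n-2}:AKh^{n-2}\to AKh^{2-n}$ is an isomorphism. For $0\le i\le n-2$, the map $f^i$ is injective on $AKh^{n-2}$. Hence $d_1$ has rank at least $r$ on each of
$$AKh^n,\ AKh^{n-2},\ \dots,\ AKh^{4-n}.$$
For the same $i$, the map $f^i$ sends $AKh^{2-n+2i}$ onto $AKh^{2-n}$. Hence $d_1$ has rank at least $r'$ on each of
$$AKh^{n-2},\ \dots,\ AKh^{4-n},\ AKh^{2-n}.$$
It follows that
$$\operatorname{rank}d_1\ge r+r'+(n-2)\max(r,r')\ge\tfrac n2(r+r').$$
Since $\dim AKh(L)-\dim Kh(L)\ge2\operatorname{rank}d_1$, the second inequality follows. ∎

## References

[APS] M. Asaeda, J. Przytycki, A. Sikora, *Categorification of the Kauffman bracket skein module of I-bundles over surfaces*, Algebr. Geom. Topol. 4 (2004).

[BG] J. Baldwin, J. E. Grigsby, *Categorified invariants and the braid group*, Proc. Amer. Math. Soc. 143 (2015).

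[BLS] J. Baldwin, A. Levine, S. Sarkar, *Khovanov homology and knot Floer homology for pointed links*, J. Knot Theory Ramifications 26 (2017).

[C] Z. Cheng, *Khovanov torsion detects the unknot*, arXiv:2612.46750.

[GLW] J. E. Grigsby, A. Licata, S. Wehrli, *Annular Khovanov homology and knotted Schur–Weyl representations*, Compos. Math. 154 (2018).

[HN] M. Hedden, Y. Ni, *Khovanov module and the detection of unlinks*, Geom. Topol. 17 (2013).

[HRW] M. Hogancamp, D. Rose, P. Wedrich, *A Kirby color for Khovanov homology*, arXiv:2210.05640.

[HS] D. Hubbard, A. Saltz, *An annular refinement of the transverse element in Khovanov homology*, Algebr. Geom. Topol. 16 (2016).

[KWZ] A. Kotelskiy, L. Watson, C. Zibrowius, *Immersed curves in Khovanov homology*, arXiv:1910.14584.

[LXZ] Z. Li, Y. Xie, B. Zhang, *On Floer minimal knots in sutured manifolds*, Trans. Amer. Math. Soc. Ser. B 9 (2022).

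[Re] Q. Ren, *A counterexample to the wrapping number conjecture*, arXiv:2609.11084.

[Ro] L. Roberts, *On knot Floer homology in double branched covers*, Geom. Topol. 17 (2013).

[S] A. Shumakovitch, *Torsion of Khovanov homology*, Fund. Math. 225 (2014).

[W] Jiajun Wang, *On the top and next-to-top terms of knot Floer homology*, arXiv:2612.31249.

[X1] Y. Xie, *Earrings, sutures and pointed links*, arXiv preprint (2018).

[X2] Y. Xie, *Instantons and annular Khovanov homology*, arXiv:1809.01568.

[XZ1] Y. Xie, B. Zhang, *Instanton Floer homology for sutured manifolds with tangles*, arXiv:1907.00547.

[XZ2] Y. Xie, B. Zhang, *Classification of links with Khovanov homology of minimal rank*, arXiv:1909.10032.
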